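\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1}. \ }{\quad$\Box$\par\bigskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\rd}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
{\Large\bf Local solvability of the initial value problem \\[0.5ex]
for the aether scalar tensor theory of gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the initial value problem for the aether scalar tensor theory, the relativistic theory of
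modified Newtonian dynamics (MOND) proposed by Skordis and Z{\l}o\'snik.
Its field equations fall outside the standard theory of hyperbolic systems for two reasons.
The Lagrange multiplier causes a loss of one derivative, and the MOND limit forces the Lagrangian
to contain the cube of the length of the spatial gradient of the scalar field, so that the
coefficients of the principal part are merely Lipschitz functions of the unknowns.
Assuming a hyperbolicity condition and the nondegeneracy of the zeros of this gradient on the initial
hypersurface, we prove that the vacuum equations are locally well-posed in Sobolev spaces and that
the solution is unique up to diffeomorphisms.
We need no smallness, no symmetry, and no modification of the Lagrangian.
We also show that the solution is in general not smooth.
\end{abstract}

%------------------------------------------------------------------------------
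\section{Introduction}
This paper deals with the initial value problem for a relativistic theory of modified Newtonian dynamics.
M. Milgrom \cite{Milgrom} proposed MOND as an explanation of the motion of galaxies without dark matter.
Several relativistic versions followed, among them the theory of J. D. Bekenstein \cite{Bekenstein}.
C. Skordis and T. Z{\l}o\'snik \cite{SZ1} found one which also reproduces the observed cosmic microwave
background and matter power spectra. It is called the aether scalar tensor (AeST) theory.
Its unknowns are a metric $g$ of signature $(-,+,+,+)$, a scalar field $\phi$, and a future directed
vector field $A$, the aether, subject to $A^\mu A_\mu=-1$. We identify vectors with $1$-forms and put
\[
Q=A^\mu\nabla_\mu\phi,\qquad P=\rd\phi+QA,\qquad Y=P^\mu P_\mu,
\]
so that $P$ is the spatial gradient of $\phi$ in the rest frame of the aether.
In the absence of matter the action is the integral of $R_g-2\Lambda+\mathscr{L}$, where $R_g$ is the scalar
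curvature, $\Lambda$ is the cosmological constant, and
\begin{equation}\label{lagrangian}
\mathscr{L}=-\frac K2(\rd A)_{\mu\nu}(\rd A)^{\mu\nu}+2(2-K)(A^\nu\nabla_\nu A^\mu)\nabla_\mu\phi
 -(2-K)Y-\cF(Y,Q).
\end{equation}
Here $K\ne0$ is a constant and $\cF$ is a given function.
MOND is recovered when $\cF$ behaves like $Y^{3/2}=|P|^3$ for small $Y$. The example given in \cite{SZ2} is
\begin{equation}\label{example}
\cF=-2K_2(Q-Q_0)^2+\lambda_s\biggl\{Y-2y_0\sqrt Y+2y_0^2\log\biggl(1+\frac{\sqrt Y}{y_0}\biggr)\biggr\}
\end{equation}
with $0<K<2$ and positive constants $K_2,\lambda_s,y_0$. Accordingly, we assume only that
\begin{equation}\label{assF}
\cF(y^2,Q)\mbox{ is smooth in }(y,Q)\in[0,\infty)\times\R,\qquad \p_y\bigl(\cF(y^2,Q)\bigr)\big|_{y=0}=0.
\end{equation}

To write down the field equations we introduce
\begin{equation}\label{defs}
\begin{aligned}
&c=\frac{2-K}{K},\qquad f=2cY+\cF,\qquad \kappa=Qf_Y+\frac12f_Q, \\
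&G=e^{-c\phi}\rd(e^{c\phi}A),\qquad N=f_YP+\frac12f_QA,\qquad J=\kappa P+\rho A,
\end{aligned}
\end{equation}
where the new unknown $\rho$ plays the role of the Lagrange multiplier.
We will see in Section \ref{sec:structure} that the Euler--Lagrange equations are
\begin{equation}\label{AeST}
\left\{
\begin{aligned}
&{\rm Ric}_{\mu\nu}-\tfrac12R_g\,g_{\mu\nu}+\Lambda g_{\mu\nu}=\cT_{\mu\nu},\\
&K\nabla^\mu(e^{-c\phi}G_{\mu\nu})=e^{-c\phi}J_\nu,\\
&\nabla^\mu N_\mu=c\bigl(\rho-\tfrac K2|G|^2\bigr),
\end{aligned}
\right.
\end{equation}
where $|G|^2=G_{\mu\nu}G^{\mu\nu}$ and $\cT$ is the symmetric tensor
\[
\cT_{\mu\nu}=K\bigl(G_{\mu\beta}G_\nu{}^\beta-\tfrac14|G|^2g_{\mu\nu}\bigr)
 +N_\mu\nabla_\nu\phi+J_\mu A_\nu-\tfrac12fg_{\mu\nu}.
\]

The linearization of these equations around the Minkowski space was analyzed by C. Skordis and
T. Z{\l}o\'snik \cite{SZ2}. They found propagating tensor, vector, and scalar modes, together with a
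mode of zero frequency which grows linearly in time.
M. Bataki, C. Skordis, and T. Z{\l}o\'snik \cite{BSZ} gave a Hamiltonian formulation of the nonlinear
equations and counted six degrees of freedom.
To our knowledge, no existence and uniqueness theorem for the initial value problem to \eqref{AeST}
has been available, even for smooth $\cF$.
The difficulty of reconciling MOND with a well-posed initial value problem is discussed by
J.-P. Bruneton and G. Esposito-Far\`ese \cite{BEF}.
The closest result known to us is due to O. Sarbach, E. Barausse, and J. A. Preciado-L\'opez \cite{SBP},
who obtained hyperbolic formulations of the vacuum Einstein--aether theory.
That theory has a smooth Lagrangian and no scalar field. Moreover, their result concerns coupling
constants for which the spin-0 speed is positive, whereas this speed vanishes for the
Maxwell type kinetic term in \eqref{lagrangian}.

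Two difficulties have to be overcome.
First, $\rho$ obeys a transport equation containing $\nabla A$ and $\nabla^2\phi$, while it is a source
for the wave equations satisfied by the other fields. A direct energy estimate therefore loses one derivative.
The same phenomenon occurs for the Einstein equations with dust, where Y. Four\`es-Bruhat \cite{FB2}
regained the derivative by differentiating along the flow.
See also H. Friedrich and A. D. Rendall \cite{FR} and, for charged dust, Y. Choquet-Bruhat and
H. Friedrich \cite{CBF}.
We use this additional regularity along the flow through a change of unknowns which symmetrizes
the differentiated system.

The second difficulty is peculiar to MOND. The coefficients of the principal part contain $|P|$, and
zeros of $P$ cannot be excluded. They occur, for example, at the saddle points of the potential between
gravitating bodies \cite{BM}.
Near a nondegenerate zero the differentiated equations contain a source which behaves like $x/|x|$.
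This function does not belong to $H^{3/2}_{\rm loc}(\R^3)$, whereas the energy method requires a source
in $H^\sigma$ with $\sigma>3/2$.
We close this gap by using the dispersion of waves away from the curve on which $P$ vanishes.
The tool is a Strichartz estimate on short time intervals depending on the frequency, an idea of
H. Bahouri and J.-Y. Chemin \cite{BC} and D. Tataru \cite{Tataru}.

Let $\Sigma$ be a connected smooth $3$-manifold without boundary.
The initial data are tensor fields $(\gamma,k,A_{(0)},E,\phi_{(0)},\phi_{(1)})$ on $\Sigma$.
With $n$ denoting the future unit normal, they prescribe the induced Riemannian metric, the second
fundamental form, the pull-backs of $A$ and $G(n,\cdot)$, and the values of $\phi$ and $n\phi$.
They determine $g$, $A$, $\rd\phi$, and $G$ at every point of $\Sigma$. We take
\begin{equation}\label{dataclass}
\gamma,\phi_{(0)}\in H^{s+1}_{\rm loc},\qquad k,\,A_{(0)},\,\rd A_{(0)},\,E,\,\phi_{(1)}\in H^s_{\rm loc}.
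\end{equation}
The normal component of the second equation in \eqref{AeST} is
\begin{equation}\label{gauss}
K\dv_\gamma(e^{-c\phi_{(0)}}E)=-e^{-c\phi_{(0)}}J(n).
\end{equation}
Since $A(n)\ne0$, this determines $\rho$ on $\Sigma$. The data must then satisfy the constraints
\begin{equation}\label{constraints}
R_\gamma-|k|^2+(\tr k)^2=2\Lambda+2\cT(n,n),\qquad \dv_\gamma k-\rd\tr k=\cT(n,\cdot).
\end{equation}
The second derivatives of $\phi$ enter $\nabla^\mu N_\mu$ with the coefficients
\begin{equation}\label{acoustic}
h^{\mu\nu}=f_Y(g^{\mu\nu}+A^\mu A^\nu)+2f_{YY}P^\mu P^\nu+f_{YQ}(P^\mu A^\nu+A^\mu P^\nu)
 +\tfrac12f_{QQ}A^\mu A^\nu,
\end{equation}
which extend continuously to $Y=0$. Our hyperbolicity condition is
\begin{equation}\label{hyp}
f_Y>0,\qquad f_Y+2Yf_{YY}>0,\qquad h^{\mu\nu}n_\mu n_\nu<0\qquad\mbox{on}\quad\Sigma.
\end{equation}
It says that $A$ is timelike and $\Sigma$ is spacelike for the scalar waves. Finally, we assume that
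\begin{equation}\label{nondeg}
\mbox{every zero of the $1$-form }P_{(0)}=\rd\phi_{(0)}+QA_{(0)}\mbox{ on $\Sigma$ is nondegenerate},
\end{equation}
that is, the matrix $(\p_iP_{(0)j})$ is invertible there.

A development of the data is a solution of \eqref{AeST} on a neighborhood of $\Sigma=\{0\}\times\Sigma$ in
$\R\times\Sigma$ which induces the data.
We denote by $\mathscr{U}$ the collection of $\rho$, the derivatives of $(g,\phi)$ of order at most two,
and the derivatives of $(A,G)$ of order at most one, in local coordinates $(t,x)$.
The development is called regular if $\mathscr{U}$ is locally of class $C_tH^r_x$ for some $r>3/2$.
A regular development is a classical solution. The following theorem is our main result.

\begin{theorem}\label{main}
Assume \eqref{assF} and let $\frac52<s<\frac52+\frac1{50}$.
Suppose that the initial data satisfy \eqref{dataclass}, \eqref{constraints}, \eqref{hyp}, and \eqref{nondeg}.
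\begin{enumerate}
\item[\rm(i)]
The data have a regular development, for which $\mathscr{U}$ is locally of class
$L^\infty_tH^{s-1}_x\cap C_tH^r_x$ for every $r<s-1$.
\item[\rm(ii)]
Any two regular developments are mapped to each other near $\Sigma$ by a $C^2$ diffeomorphism
which fixes every point of $\Sigma$.
\item[\rm(iii)]
If $\Sigma$ is compact, there exists $T>0$ such that all data which satisfy \eqref{constraints} and are
sufficiently close to the given ones in the class \eqref{dataclass} have developments on $[-T,T]\times\Sigma$,
and $\mathscr{U}\in C([-T,T];H^r)$ depends continuously on the data for every $r<s-1$.
\item[\rm(iv)]
If $\cF$ is smooth in $(Y,Q)$ up to $Y=0$, the condition \eqref{nondeg} can be dropped.
In this case, and also if $P_{(0)}$ has no zeros, smooth data have a smooth development.
\end{enumerate}
\end{theorem}

\begin{remark}
{\rm
(1) \ The upper bound on $s$ does not restrict the data, since more regular data also satisfy
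\eqref{dataclass}. We have not optimized it. Proposition \ref{prop} shows that some upper bound is necessary.

(2) \ For the function \eqref{example} we have $f_Y=2c+\lambda_s\sqrt Y/(y_0+\sqrt Y)$, so that the first two
conditions in \eqref{hyp} always hold. The third one holds if $A$ is sufficiently close to $n$.
At $Y=0$ the scalar waves have the squared speed $-2f_Y/f_{QQ}$, which agrees with the linear analysis in \cite{SZ2}.

(3) \ If $A_{(0)}=0$, then \eqref{nondeg} says that $\phi_{(0)}$ is a Morse function.
On a compact $\Sigma$ the condition is open, and by Sard's theorem it is dense among the fields
\eqref{dataclass} before the constraints are imposed.
For nonsmooth $\cF$ we do not treat degenerate zeros, such as those of data which coincide with a
homogeneous and isotropic solution on an open set. Matter fields are not considered either.
}
\end{remark}

\begin{proposition}\label{prop}
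Let $\cF$ be given by \eqref{example} and let $\Lambda\geq0$.
\begin{enumerate}
\item[\rm(i)]
For any smooth Morse function $\phi_{(0)}$ on a flat $3$-torus $(\Sigma,\gamma)$ there exist $k$ and $E$ such that
$(\gamma,k,0,E,\phi_{(0)},Q_0)$ satisfies all the hypotheses of Theorem {\rm\ref{main}}.
\item[\rm(ii)]
Consider any data, smooth or not, such that $A_{(0)}$ vanishes at a nondegenerate zero $x_0$ of $P_{(0)}$.
Then no development satisfies $g,A\in C^2$, $\phi\in C^3$, and $\rho\in C^1$ near $x_0$.
\end{enumerate}
\end{proposition}

The paper is organized in the following way.
In Section \ref{sec:structure} we derive \eqref{AeST} and prove Proposition \ref{prop}.
In Section \ref{sec:linear} we establish the linear estimates which remove the two difficulties above.
In Section \ref{sec:reduced} we replace \eqref{AeST} by a system of wave and transport equations and solve it.
In Section \ref{sec:proof} we show that its solution satisfies \eqref{AeST} and prove the uniqueness.

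\bigskip
\noindent
{\bf Notation}. \
Greek indices run over $0,\ldots,3$ and the indices $i,j$ over $1,2,3$.
We write $\p=(\p_t,\p_x)$, and $\p_x^l$ stands for any spatial derivative of order $l$.
On the torus $\T^3$ the norms of $H^\sigma$, $L^2$, and $L^q$ are denoted by $\|\cdot\|_\sigma$, $\|\cdot\|$,
and $|\cdot|_q$, and the norm of the weak $L^3$ space by $|\cdot|_{3,\infty}$.
H\"older's and Sobolev's inequalities in Lorentz spaces \cite{ONeil} give the Hardy type inequality
\begin{equation}\label{hardy}
\|u_1u_2\|\leq C|u_1|_{3,\infty}\|u_2\|_1.
\end{equation}
It also holds on balls, uniformly for radii in a compact subset of $(0,\infty)$.

%------------------------------------------------------------------------------
\section{Structure of the field equations}\label{sec:structure}
The constraint $A^\mu A_\mu=-1$ implies $A^\nu\nabla_\nu A_\mu=A^\nu(\rd A)_{\nu\mu}$.
Since $G=\rd A+c\,\rd\phi\wedge A$, we obtain
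\[
|G|^2=|\rd A|^2-4c(A^\nu\nabla_\nu A^\mu)\nabla_\mu\phi-2c^2Y.
\]
In view of $Kc=2-K$, the Lagrangian \eqref{lagrangian} is therefore equal to
\[
\mathscr{L}=-\frac K2|G|^2-f(Y,Q).
\]
Thus the rescaled field $e^{c\phi}A$ removes the mixed kinetic term.
The idea of combining the scalar field and the aether into one vector field was used for
Bekenstein's theory in \cite{ZFS}.
We regard $g^{\mu\nu}$, $A_\mu$, and $\phi$ as independent variables and note that $N=f_Y\rd\phi+\kappa A$.
The variation of $\mathscr{L}-\lambda(A^\mu A_\mu+1)$ is
\begin{align*}
&-2KG^{\mu\nu}(\nabla_\mu+c\nabla_\mu\phi)\delta A_\nu-2(\kappa\nabla^\nu\phi+\lambda A^\nu)\delta A_\nu
 -2(N^\mu+cKG^{\mu\nu}A_\nu)\nabla_\mu\delta\phi\\
&-\bigl(KG_{\mu\beta}G_\nu{}^\beta+f_Y\nabla_\mu\phi\nabla_\nu\phi+2\kappa A_\mu\nabla_\nu\phi
 +\lambda A_\mu A_\nu\bigr)\delta g^{\mu\nu}.
\end{align*}
Put $\rho=\lambda-\kappa Q$, so that $\kappa\,\rd\phi+\lambda A=J$.
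The variations of $g$ and $A$ then give the first two equations in \eqref{AeST}.
The second equation implies $K\nabla_\mu(G^{\mu\nu}A_\nu)=\frac K2|G|^2-\rho$, and hence the variation
of $\phi$ gives the third one. Differentiating $N^\mu$ with respect to $\nabla_\nu\phi$ yields \eqref{acoustic}.

\begin{lemma}\label{divT}
Let $g,\phi\in C^2$, $A,G\in C^1$, and $\rho\in C^0\cap H^1_{\rm loc}$ satisfy $A^\mu A_\mu=-1$, \eqref{defs},
and the last two equations in \eqref{AeST}. Then $\nabla^\mu\cT_{\mu\nu}=0$.
\end{lemma}

\begin{pf}
The second equation and $\rd(e^{c\phi}G)=0$ give
\[
K\nabla^\mu\bigl(G_{\mu\beta}G_\nu{}^\beta-\tfrac14|G|^2g_{\mu\nu}\bigr)
=G_{\nu\mu}J^\mu+\tfrac{cK}2|G|^2\nabla_\nu\phi.
\]
The divergence of the second equation gives $\nabla^\mu J_\mu=cJ^\mu\nabla_\mu\phi$.
Since $A^\mu\nabla_\nu A_\mu=0$, we also have $\frac12\nabla_\nu f=N^\mu\nabla_\nu\nabla_\mu\phi+J^\mu\nabla_\nu A_\mu$.
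Therefore,
\begin{align*}
\nabla^\mu\bigl(N_\mu\nabla_\nu\phi+J_\mu A_\nu-\tfrac12fg_{\mu\nu}\bigr)
&=(\nabla^\mu N_\mu)\nabla_\nu\phi+c(J^\mu\nabla_\mu\phi)A_\nu+J^\mu(\rd A)_{\mu\nu}\\
&=(\nabla^\mu N_\mu-c\rho)\nabla_\nu\phi+J^\mu G_{\mu\nu},
\end{align*}
where we used $J^\mu A_\mu=-\rho$. The sum of the two identities vanishes by the third equation.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop}]
(i) For the data in question we have $A=n$, $f_Q=0$, and $\cT(n,\cdot)=0$ on $T\Sigma$.
Moreover, \eqref{gauss} gives
\[
2\cT(n,n)=K|E|^2+2\rho+f,\qquad \rho=K(\dv E-c\,\rd\phi_{(0)}\cdot E),
\]
where $f=f(|\rd\phi_{(0)}|^2,Q_0)$ is nonnegative and of class $C^{2,1}$.
The operator $4K(\Delta-c\,\rd\phi_{(0)}\cdot\rd)+f+2\Lambda$ is self-adjoint for the measure $e^{-c\phi_{(0)}}\rd x$.
Testing with a constant shows that its largest eigenvalue $\mu$ is nonnegative.
The corresponding eigenfunction $\Psi$ is positive and of class $C^4$.
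With $E=2\,\rd\log\Psi$ we obtain $2\Lambda+2\cT(n,n)=\mu$, so that $k=\sqrt{\mu/6}\,\gamma$ solves
\eqref{constraints}. The other hypotheses are clear.

(ii) Suppose that such a development exists. The third equation in \eqref{AeST} shows that $\nabla^\mu N_\mu\in C^1$.
Since $N-(\lambda_s/y_0)|P|P$ is of class $C^2$, we obtain $\nabla^\mu(|P|P_\mu)\in C^1$.
Take coordinates on $\Sigma$ which are centered and orthonormal at $x_0$, and write $P_{(0)}=\mathsf Mx+O(|x|^2)$.
At $x_0$ we have $P=0$ and $A=n$, so that $P^\mu A_\mu=0$ implies $n^\nu\nabla_\mu P_\nu=0$ there. Hence, on $\Sigma$,
\[
\nabla^\mu(|P|P_\mu)=\varphi(\mathsf Mx)+O(|x|^2),\qquad
\varphi(\xi)=|\xi|\tr\mathsf M+\frac{\xi\cdot\mathsf M\xi}{|\xi|}.
\]
The function $\varphi$ is even and homogeneous of degree one, so it is differentiable at the origin only if it
vanishes identically. Thus $\mathsf M+\mathsf M^{\rm T}=-2(\tr\mathsf M)I$.
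Taking the trace we find $\tr\mathsf M=0$, so that $\mathsf M$ is a skew-symmetric $3\times3$ matrix.
This contradicts its invertibility.
\end{pf}

%------------------------------------------------------------------------------
\section{Estimates for a linearized system}\label{sec:linear}
In this section we work on $[0,T]\times\T^3$ with $T\leq1$ and study the equation
\begin{equation}\label{lin}
h^{\mu\nu}\p_\mu\p_\nu\psi=b^\mu\p_\mu V+F.
\end{equation}
Here $\psi$ is a scalar, $V$ is vector valued, and $h$ is a general symmetric matrix.
The function $V$ will be regular along a vector field $D=\p_t+w^i\p_i$. We assume that
\begin{equation}\label{linhyp}
\left\{
\begin{aligned}
&h^{00}=-1,\qquad |h|+|b|+|w|\leq C_0,\\
&h^{\mu\nu}\xi_\mu\xi_\nu\geq C_0^{-1}|\xi|^2\quad\mbox{whenever}\quad\xi_0+w^i\xi_i=0,
\end{aligned}
\right.
\end{equation}
and that $h,b,w$ are Lipschitz continuous in $(t,x)$ with constant $M$.
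Constants depending only on $C_0$ and on fixed exponents are denoted by $C_1$, and those depending also on $M$ by $C_2$.
Our first aim is the estimate
\begin{equation}\label{energy}
\|(\p\psi,V)(t)\|_\sigma\leq C_1e^{C_2t}\|(\p\psi,V)(0)\|_\sigma+C_2\int_0^t\|(F,DV)(t')\|_\sigma\,\rd t',
\end{equation}
in which $DV$ is the only derivative of $V$ that appears.

\begin{lemma}\label{L2}
Smooth solutions of \eqref{lin} satisfy \eqref{energy} with $\sigma=0$.
Moreover, there exists $L=L(C_0)$ with the following property. Let $O_t=\{|x-x_0|<R-Lt\}$, and suppose that
\eqref{lin} and our assumptions on the coefficients hold on the set $\{|t|<T,\ x\in O_t\}$.
If $\psi\in H^1$ and $V,DV,F\in L^2$ on this set and they vanish for $t<0$, then for almost every $t>0$
\[
\|(\p\psi,V)(t)\|_{L^2(O_t)}\leq C_2\int_0^t\|(F,DV)(t')\|_{L^2(O_{t'})}\,\rd t'.
\]
\end{lemma}

\begin{pf}
With $\xi_*=\xi_0+w^i\xi_i$ we can write
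$h^{\mu\nu}\xi_\mu\xi_\nu=-\xi_*^2+2\xi_*\mathsf m^i\xi_i+\mathsf H^{ij}\xi_i\xi_j$.
By \eqref{linhyp} the symmetric matrix $\mathsf H$ is uniformly positive.
We also have $b^\mu\p_\mu V=b^0DV+(b^i-b^0w^i)\p_iV$. We introduce the unknowns
\[
\pi=D\psi,\qquad \zeta_i=\p_i\psi-(\mathsf H^{-1})_{ij}(b^j-b^0w^j)V.
\]
They satisfy
\[
\left\{
\begin{aligned}
&D\pi-2\mathsf m^i\p_i\pi-\mathsf H^{ij}\p_i\zeta_j=r^0,\\
&\mathsf H^{ij}D\zeta_j-\mathsf H^{ij}\p_j\pi=r^i,
\end{aligned}
\right.
\qquad |r^\mu|\leq C_2(|\p\psi|+|V|+|DV|+|F|).
\]
Together with the transport equation for $V$, whose source is $DV$, this is a symmetric hyperbolic
system for $(\pi,\zeta,V)$ with Lipschitz coefficients.
Its energy density $\pi^2+\mathsf H^{ij}\zeta_i\zeta_j+|V|^2$ is equivalent to $|\p\psi|^2+|V|^2$ with a
constant $C_1$, and its speeds of propagation are bounded by a constant $L(C_0)$.
Both assertions are the energy inequality for this system.
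For $L^2$ solutions the inequality is justified by Friedrichs' mollifier lemma \cite{Friedrichs}.
\end{pf}

In the rest of this section the coefficients and the sources are smooth.
We put $|a|_*=|a|_\infty+|\p_xa|_\infty+|\p_x^2a|_{3,\infty}$ and assume in addition that
\begin{equation}\label{star}
|(h,b,w)(t)|_*\leq M\qquad\mbox{for}\quad0\leq t\leq T.
\end{equation}

\begin{lemma}\label{Hsigma}
Let $0\leq\sigma\leq2$. Then $\|au\|_\sigma\leq C|a|_*\|u\|_\sigma$, and smooth solutions of \eqref{lin}
satisfy \eqref{energy}.
\end{lemma}

\begin{pf}
By \eqref{hardy} we have $\|[\p_x^l,a]u\|\leq C|a|_*\|u\|_1$ for $l\leq2$.
This gives the product estimate for $\sigma=2$.
Next we apply $\p_x^l$ to \eqref{lin}. Since $h^{00}$ is constant and $\p_tV=DV-w^i\p_iV$, we have
\[
\|[\p_x^l,h^{\mu\nu}]\p_\mu\p_\nu\psi\|+\|[\p_x^l,b^\mu]\p_\mu V\|+\|D\p_x^lV\|
\leq C_2\|(\p\psi,V,DV)\|_2.
\]
Lemma \ref{L2} and Gronwall's inequality now give \eqref{energy} for $\sigma=2$.
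The pair $(\p\psi,V)(t)$ depends linearly on its initial value and on $(F,DV)$, which can be prescribed freely.
The remaining cases therefore follow by interpolation between $\sigma=0$ and $\sigma=2$.
\end{pf}

The energy estimate and Sobolev's inequality would give the next lemma with $\lambda^{1/2}$ in place of
$\lambda^{5/12}$. The improvement is the effect of dispersion.

\begin{lemma}\label{dispersive}
Let $\lambda\geq1$ and suppose that $|\p_x^lF(t)|_{3/2}\leq\lambda^l$ for $l=0,1,2$ and $0\leq t\leq T$.
Then the solution of $h^{\mu\nu}\p_\mu\p_\nu\psi=F$ with zero initial data satisfies
$\|\p\psi(t)\|\leq C_2\lambda^{5/12}$.
\end{lemma}

\begin{pf}
We use the Strichartz estimate $\|e^{it|\p_x|}u\|_{L^6_tL^3_x}\leq C\|u\|_{\dot H^{1/3}}$ on $\R^{1+3}$; see \cite{GV}.
By duality and interpolation, a solution of the standard wave equation with source $F$ and zero data at the
left end of an interval $I$ satisfies
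\begin{equation}\label{strichartz}
\sup_{t\in I}\|\p\psi(t)\|_{L^2}\leq C\lambda^{1/3}
 \bigl\|\,|F|_{3/2}+\lambda^{-1}|\p_xF|_{3/2}\bigr\|_{L^{6/5}(I)}.
\end{equation}
By a linear change of variables which preserves $t$, the same holds uniformly for constant coefficients
satisfying \eqref{linhyp}.

We may assume that $\lambda$ is large, because $W^{1,3/2}\subset L^2$.
Put $\tau=\lambda^{-1/2}$ and divide $[0,T]$ into at most $2/\tau$ intervals $I$ of length at most $\tau$.
We claim that the solution on $I$ with zero data at the left end satisfies
\begin{equation}\label{short}
\sup_{t\in I}\|\p\psi(t)\|\leq C_2\lambda^{1/3}\tau^{5/6}.
\end{equation}
Granting this, we continue each of these solutions beyond its interval as a solution of the homogeneous equation.
By Lemma \ref{L2} and superposition we obtain the bound $C_2\lambda^{1/3}\tau^{-1/6}=C_2\lambda^{5/12}$.

To prove \eqref{short}, take a partition of unity $\{\chi_m\}$ on $\T^3$ associated with a grid of mesh
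comparable to $\tau$, with $|\p_x^l\chi_m|\leq C\tau^{-l}$.
Let $h_m$ be the value of $h$ at a point of $I\times\operatorname{supp}\chi_m$.
Let $\psi_m$ be the solution of $h_m^{\mu\nu}\p_\mu\p_\nu\psi_m=\chi_mF$ on $I$ with zero data.
It is supported in a ball of radius $C_1\tau$, so we may regard it as a function on $\R^3$.
These balls have bounded overlap.
Put $\varrho_m(t)=\sum_{l\leq2}\lambda^{-l}|\p_x^l(\chi_mF)(t)|_{3/2}$.
Since $\tau^{-1}\leq\lambda$, we have $\sum_m\varrho_m^{3/2}\leq C$, and hence $\sum_m\varrho_m^2\leq C$.
Applying \eqref{strichartz} to $\psi_m$ and $\p_x\psi_m$ we get
\[
e_m:=\sup_{t\in I}\bigl(\|\p\psi_m\|+\lambda^{-1}\|\p_x\p\psi_m\|\bigr)
\leq C_1\lambda^{1/3}\|\varrho_m\|_{L^{6/5}(I)}.
\]
Minkowski's inequality then gives $e:=(\sum_me_m^2)^{1/2}\leq C_1\lambda^{1/3}\tau^{5/6}$.
The function $\psi^{\rm app}=\sum_m\psi_m$ satisfies $\|\p\psi^{\rm app}\|\leq C_1e$.
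Since $h^{00}=h_m^{00}$ and $|h-h_m|\leq C_2\tau$ on the support of $\psi_m$, it also satisfies
\[
\int_I\|h^{\mu\nu}\p_\mu\p_\nu\psi^{\rm app}-F\|\,\rd t
=\int_I\Bigl\|\sum_m(h-h_m)^{\mu\nu}\p_\mu\p_\nu\psi_m\Bigr\|\,\rd t
\leq C_2\tau^2\lambda e=C_2e.
\]
Lemma \ref{L2} applied to $\psi-\psi^{\rm app}$ yields \eqref{short}.
\end{pf}

We can now treat sources containing a factor like $x/|x|$, which belongs locally to $W^{2,q}$ for every $q<3/2$.

\begin{lemma}\label{singular}
Let $\frac32<\sigma<\frac32+\frac1{50}$. There exists $q\in(1,\frac32)$ such that the solution of
$h^{\mu\nu}\p_\mu\p_\nu\psi=\Theta\omega$ with zero initial data satisfies
\[
\sup_t\|\p\psi\|_\sigma\leq C_2T^{3/4}\sup_t\bigl(|\Theta|_\infty+\|\Theta\|_{W^{2,q}}\bigr)\sup_t\|\omega\|_\sigma.
\]
\end{lemma}

\begin{pf}
We may assume that the two suprema on the right-hand side are equal to one.
Let $\Delta_m$ be the Littlewood--Paley projections. We use the decomposition of J.-M. Bony \cite{Bony},
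\[
\Theta\omega=F_\flat+\sum_{m\geq3}F_m,\qquad F_m=(\Delta_{\leq m-3}\omega)\Delta_m\Theta,
\]
in which $\|F_\flat\|_\sigma\leq C|\Theta|_\infty\|\omega\|_\sigma$ because $\sigma>0$; see \cite[Chapter 2]{BCD}.
By Lemma \ref{Hsigma} the contribution of $F_\flat$ is at most $C_2T$.

Put $\lambda=2^m$ and $\varepsilon=3/q-2>0$.
The function $F_m$ has frequencies of size at most $C\lambda$, and $|F_m|_q\leq C\lambda^{-2}$ because
$H^\sigma\subset L^\infty$. Bernstein's inequality gives
\[
|\p_x^lF_m|_{3/2}\leq C\lambda^{l-2+\varepsilon},\qquad\|F_m\|_2\leq C\lambda^{1/2+\varepsilon}.
\]
By Lemmas \ref{dispersive} and \ref{Hsigma}, the solution $\psi_m$ with source $F_m$ satisfies
\[
\|\p\psi_m\|\leq C_2\lambda^{-19/12+\varepsilon},\qquad\|\p\psi_m\|_2\leq C_2T\lambda^{1/2+\varepsilon}.
\]
Therefore,
\[
\|\p\psi_m\|_\sigma\leq\|\p\psi_m\|^{1-\sigma/2}\|\p\psi_m\|_2^{\sigma/2}
\leq C_2T^{\sigma/2}\lambda^{(25\sigma-38)/24+\varepsilon}.
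\]
Since $\sigma<38/25$, the last exponent is negative for $q$ close to $3/2$, and we can sum over $m$.
\end{pf}

%------------------------------------------------------------------------------
\section{Solvability of a reduced system}\label{sec:reduced}
We now pass to a system of wave and transport equations.
Fix a smooth Riemannian metric $\hat\gamma$ on $\Sigma$, and let $\hat\nabla$ and $\hat\Gamma$ be the
connection of $-\rd t^2+\hat\gamma$ and its Christoffel symbols.
The unknowns are $g$, $\phi$, $\rho$, a $1$-form $\alpha$, and a spatial vector field $v$.
In this section $A$ denotes the unit vector field in the direction of $\p_t+v^i\p_i$, and $G$ denotes
$e^{-c\phi}\rd\alpha$. The relation between $G$ and $A$ in \eqref{defs} will be recovered in
Section \ref{sec:proof}. With
\[
\cH^\beta=g^{\mu\nu}(\Gamma^\beta_{\mu\nu}-\hat\Gamma^\beta_{\mu\nu}),\qquad\ell=g^{\mu\nu}\hat\nabla_\mu\alpha_\nu,
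\]
the reduced system is
\begin{equation}\label{reduced}
\left\{
\begin{aligned}
&{\rm Ric}_{\mu\nu}-\tfrac12(\nabla_\mu\cH_\nu+\nabla_\nu\cH_\mu)
 =\cT_{\mu\nu}+(\Lambda-\tfrac12\tr\cT)g_{\mu\nu},\\
&K\nabla^\mu(e^{-c\phi}G_{\mu\nu})+Ke^{-2c\phi}\nabla_\nu\ell=e^{-c\phi}J_\nu,\\
&\nabla^\mu N_\mu=c\bigl(\rho-\tfrac K2|G|^2\bigr),\\
&A^\mu\nabla_\mu A_\nu=A^\mu G_{\mu\nu}-cP_\nu,\\
&\nabla^\mu(e^{-c\phi}J_\mu)=0.
\end{aligned}
\right.
\end{equation}
The first equation is the usual wave gauge reduction, which goes back to \cite{FB1}.

To choose the initial data, let $\theta$ solve $\Delta_{\hat\gamma}\theta=\dv_{\hat\gamma}(e^{c\phi_{(0)}}A_{(0)})$.
This equation is solvable both for compact and for noncompact $\Sigma$.
The $1$-form $\alpha_{(0)}=e^{c\phi_{(0)}}A_{(0)}-\rd\theta$ is divergence free and
$\rd\alpha_{(0)}\in H^s_{\rm loc}$, so that $\alpha_{(0)}\in H^{s+1}_{\rm loc}$. At $t=0$ we impose
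\begin{equation}\label{reddata}
\left\{
\begin{aligned}
&g=-\rd t^2+\gamma,\quad\p_tg_{ij}=2k_{ij},\quad\cH=0,\\
&\alpha=\alpha_{(0)},\quad\p_t\alpha_i=e^{c\phi_{(0)}}E_i,\quad\ell=0,\\
&\phi=\phi_{(0)},\quad\p_t\phi=\phi_{(1)},\quad v^i=(1+|A_{(0)}|_\gamma^2)^{-1/2}\gamma^{ij}A_{(0)j},
\end{aligned}
\right.
\end{equation}
and we define $\rho$ by \eqref{gauss}. The conditions $\cH=0$ and $\ell=0$ determine $\p_tg_{0\mu}$ and $\p_t\alpha_0$.

In local coordinates we put
\[
W=(g,\alpha,\phi),\quad Z=(t,x,W,\p W,v),\quad V=(\rho,\p v),\quad X=(W,\p W,\p^2W,v,V).
\]
Both sides of the fourth equation in \eqref{reduced} are orthogonal to $A$, so it is equivalent to three
equations for $v$. Hence \eqref{reduced} has the form
\begin{equation}\label{abstract}
\left\{
\begin{aligned}
&h_I^{\mu\nu}(Z)\p_\mu\p_\nu W^I=B_I(Z)V+S_I(Z)\qquad\mbox{for each component $W^I$},\\
&Dv=U(Z),\\
&D\rho=\bigl(\Xi_0(Z)+\rho\,\Xi_1(Z)\bigr)\p Z,
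\end{aligned}
\right.
\end{equation}
where $D=\p_t+w^i(Z)\p_i$ and $w(Z)=v$.
The matrix $h_I$ is $g^{-1}$ or the matrix \eqref{acoustic}, normalized by $h_I^{00}=-1$.
For covectors $\xi$ with $A^\mu\xi_\mu=0$ the quadratic form \eqref{acoustic} equals
$f_Y\xi^\mu\xi_\mu+2f_{YY}(P^\mu\xi_\mu)^2$.
Thus \eqref{hyp} shows that each pair $(h_I,w)$ satisfies \eqref{linhyp} near each initial value of $Z$.
We note for later use that
\begin{equation}\label{dependence}
h_I,\ B_I,\mbox{ and }w\mbox{ depend only on }(g,\phi,\p\phi,v).
\end{equation}

Let us examine the coefficients as functions of the argument $z$ for which $Z$ is substituted.
The functions $w$ and $U$ are smooth.
Let $\bar p(z)\in\R^3$ be the components of $P$ in a smooth orthonormal frame of $A^\perp$, so that $Y=|\bar p|^2$.
By \eqref{assF}, the functions $f,f_Y,f_Q,f_{YQ},f_{QQ}$, and $\kappa$ are smooth in $(|\bar p|,Q)$.
It follows that $N$ and $\kappa P$ are of class $C^{1,1}$ in $z$.
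Moreover, every coefficient in \eqref{abstract} is a smooth function of $z$, $|\bar p|$, and $\bar p_i\bar p_j/|\bar p|$,
and the last two quantities are homogeneous of degree one in $\bar p$.
We also see that $\kappa P$ is initially in $H^2_{\rm loc}$, so that $\rho$ is initially in $H^{s-1}_{\rm loc}$.

Next we localize. Fix $x_0\in\Sigma$, regard a chart around $x_0$ as a subset of $\T^3$, and put $z_0=Z(0,x_0)$.
Take cut-off functions $0\leq\chi(z),\chi_1(z)\leq1$ supported in a small neighborhood of $z_0$, such that $\chi=1$
near $z_0$ and $\chi_1=1$ on $\operatorname{supp}\chi$.
We replace every coefficient $a$ by $a(z_0)+\chi(a-a(z_0))$ and put $p=(\chi_1\bar p,1-\chi_1)$.
If $\cF$ is smooth or $\bar p(z_0)\ne0$, the new coefficients are smooth, and we take instead a nonzero constant for $p$.
Then \eqref{linhyp} holds for all $z$. Every coefficient $a$ is bounded, Lipschitz continuous, and smooth where $p\ne0$, and
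\begin{equation}\label{symbol}
|\p_z^la(z)|\leq C|p(z)|^{1-l}\qquad\mbox{for}\quad l=1,2,3.
\end{equation}
We extend the initial data to $\T^3$ without changing them near the projection of $\operatorname{supp}\chi_1$.
With $\sigma=s-1$ we then have
\begin{equation}\label{torusdata}
(W,\p_tW,v,\rho)|_{t=0}\in H^{\sigma+2}\times H^{\sigma+1}\times H^{\sigma+1}\times H^\sigma.
\end{equation}
Since $\bar p$ and $P_{(0)}$ differ by an invertible $C^1$ matrix, \eqref{nondeg} shows that
\begin{equation}\label{quant}
|p(Z)|+\min_{|\xi|=1}|\xi^i\p_i(p(Z))|\geq c_0\qquad\mbox{on}\quad\T^3
\end{equation}
holds at $t=0$ for some $c_0>0$. We choose $c_0$ so that it holds at $t=0$ with $3c_0$ in place of $c_0$.

\begin{lemma}\label{composition}
Let $\sigma>3/2$ and $1<q<3/2$. Suppose that $Z$ is smooth on $\T^3$ and satisfies $\|\p_xZ\|_\sigma\leq M$ and \eqref{quant},
and that $a$ is smooth, bounded, and satisfies \eqref{symbol}. Then
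\[
\bigl||p(Z)|^{-1}\bigr|_{3,\infty}+|a(Z)|_*+|a'(Z)|_\infty+\|a'(Z)\|_{W^{2,q}}\leq C,
\]
where $a'=\p_za$, and $C$ depends on $Z$ and $a$ only through $M$, $c_0$, $\sup|a|$, and the constant in \eqref{symbol}.
\end{lemma}

\begin{pf}
The derivative of $p(Z)$ is bounded in a H\"older space.
By \eqref{quant} we can therefore cover $\T^3$ by a bounded number of balls, on each of which either
$|p(Z)|\geq c_0/4$, or $|p(Z(x))-p(Z(x'))|\geq c_0|x-x'|/4$ for all $x,x'$.
Hence the measure of $\{|p(Z)|<\varepsilon\}$ is at most $C\varepsilon^3$, which is the first bound. By \eqref{symbol},
\[
|\p_x^2(a(Z))|\leq C\bigl(|p(Z)|^{-1}+|\p_x^2Z|\bigr),\qquad
|\p_x^2(a'(Z))|\leq C\bigl(|p(Z)|^{-2}+|\p_x^2Z|^2\bigr).
\]
The other bounds follow from $\p_x^2Z\in H^{\sigma-1}\subset L^3$ and $2q<3$.
\end{pf}

\begin{lemma}\label{existence}
Let $\frac32<\sigma<\frac32+\frac1{50}$.
There exists $T>0$ such that the localized system \eqref{abstract} with the data \eqref{torusdata} has a solution on
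$[0,T]\times\T^3$ satisfying $X\in C([0,T];H^r)$ for all $r<\sigma$ and
\begin{equation}\label{bounds}
\operatorname*{ess\,sup}_{0\leq t\leq T}\Bigl(\|X\|_\sigma+|\p X|_3+\bigl||p(Z)|^{-1}\bigr|_{3,\infty}\Bigr)<\infty.
\end{equation}
The time $T$ and this bound are uniform on a neighborhood of the data, and on this neighborhood
$X\in C([0,T];H^r)$ depends continuously on the data. If the coefficients and the data are smooth, so is the solution.
\end{lemma}

\begin{pf}
Let $a_m$ be the mollification in $z$ at scale $2^{-m}$ of a coefficient $a$.
We leave $w$ and $U$ unchanged.
By distinguishing the cases $|p(z)|\geq C2^{-m}$ and $|p(z)|\leq C2^{-m}$, we see that $a_m$ satisfies
\eqref{symbol} uniformly in $m$, and that $|a_m-a|\leq C2^{-m}$ and $|a_m'-a'|\leq C2^{-m}/|p|$. Moreover,
\begin{equation}\label{pointwise}
|a_m'(\tilde z)-a_m'(z)|\leq C|\tilde z-z|/|p(z)|.
\end{equation}
Indeed, if $|\tilde z-z|$ is small compared with $|p(z)|$, this follows from the mean value theorem,
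and otherwise from the boundedness of $a_m'$. The same inequality holds for $a'$ where it is defined.

We define smooth functions $(W^m,v^m,\rho^m)$ for $m\geq m_0$, whose initial data are the Fourier truncations
of \eqref{torusdata} at frequency $2^m$.
We fix $m_0$ so large that, for $m\geq m_0$, the mollified coefficients satisfy \eqref{linhyp} uniformly and $Z^m(0)$
satisfies \eqref{quant} with $2c_0$ in place of $c_0$.
We take $W^{m_0}$ affine in $t$ and $(v^{m_0},\rho^{m_0})$ independent of $t$.
Omitting the index $I$ and putting $D_m=\p_t+w^i(Z^m)\p_i$, we then solve the linear equations
\begin{equation}\label{iteration}
\left\{
\begin{aligned}
&D_mv^{m+1}=U(Z^m),\qquad D_m\rho^{m+1}=\bigl(\Xi_{0,m}(Z^m)+\rho^m\Xi_{1,m}(Z^m)\bigr)\p Z^m,\\
&h_m^{\mu\nu}(Z^m)\p_\mu\p_\nu W^{m+1}=B_m(Z^m)V^{m+1}+S_m(Z^m).
\end{aligned}
\right.
\end{equation}
In this proof $C_1$ may depend on the coefficients, on $c_0$ and $m_0$, and on the norm of the data,
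and $C_2$ may depend in addition on a number $M$ chosen below.
The equations at $t=0$, Lemma \ref{composition}, and the product estimate in Lemma \ref{Hsigma} give
$\|X^m(0)\|_\sigma\leq C_1$. We also have $\|X^{m_0}(t)\|_\sigma\leq C_1$ for $t\leq1$.

{\it Uniform bounds}. \ Suppose that $\|X^m\|_\sigma\leq M$ on $[0,T]$.
Then $|Z^m(t)-Z^m(0)|_\infty\leq C_2T$, and $\p_xZ^m$ is bounded in $C^{\sigma-3/2}(\T^3)$.
By interpolation $Z^m(t)$ is close to $Z^m(0)$ in $C^1(\T^3)$, so that \eqref{quant} holds on $[0,T]$ if $T$ is small
in terms of $M$. By Lemma \ref{composition}, the results of Section \ref{sec:linear} apply to \eqref{iteration}.
Since $w$ and $U$ are smooth and $H^\sigma$ is an algebra, the equation for $\rho^{m+1}$ and the derivative of the
equation for $v^{m+1}$ give
\[
\|D_mV^{m+1}\|_\sigma\leq C_2(1+\|X^{m+1}\|_\sigma).
\]
The function $\psi=\p_\beta W^{m+1}$ satisfies
\begin{equation}\label{differentiated}
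h_m^{\mu\nu}\p_\mu\p_\nu\psi=B_m\p_\beta V^{m+1}+F,\qquad
F=\bigl(S_m'+B_m'V^{m+1}-h_m'\p^2W^{m+1}\bigr)\p_\beta Z^m,
\end{equation}
where the coefficients are evaluated at $Z^m$.
The source $F$ is a finite sum of terms $\Theta\omega$, in which $\Theta$ is a component of some $a_m'(Z^m)$ and
$\|\omega\|_\sigma\leq C_2(1+\|X^{m+1}\|_\sigma)$.
We estimate the contribution of $F$ to $\psi$ by Lemmas \ref{singular} and \ref{composition}, and the rest of $\psi$,
together with $V^{m+1}$, by Lemma \ref{Hsigma}.
The remaining components of $X^{m+1}$ are estimated by integration in time. We obtain
\[
\sup_t\|X^{m+1}\|_\sigma\leq C_1e^{C_2T}+C_2T^{3/4}\Bigl(1+\sup_t\|X^{m+1}\|_\sigma\Bigr).
\]
We choose $M=4C_1+1$, and then $T$ so small that $e^{C_2T}\leq2$ and $C_2T^{3/4}\leq1/2$.
By induction, $\|X^m\|_\sigma\leq M$ on $[0,T]$ for all $m$.
In particular $|\p_xX^m|_3\leq C_2$.
Expressing $\p_tV^{m+1}$ by $D_mV^{m+1}$ and $\p_t^3W^{m+1}$ by \eqref{differentiated}, we also get $|\p X^{m+1}|_3\leq C_2$.

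{\it Convergence}. \ We write $X=X^m$ and $\tilde X=X^{m+1}$ for two successive inputs of \eqref{iteration},
and $X^+=X^{m+1}$ and $\tilde X^+=X^{m+2}$ for the outputs.
Differences are denoted by $\delta$, so that $\delta X=\tilde X-X$.
For a coefficient $a$ we put $\tilde a=a_{m+1}(\tilde Z)$ and $\delta a=\tilde a-a_m(Z)$. By \eqref{pointwise},
\begin{equation}\label{deltaa}
|\delta a|\leq C(|\delta Z|+2^{-m}),\qquad
|\p\delta a|\leq C_2\biggl(|\p\delta Z|+\frac{|\delta Z|+2^{-m}}{|p(Z)|}\biggr).
\end{equation}
Hence Sobolev's inequality and \eqref{hardy} give $|\delta a|_6+\|\p\delta a\|\leq C_2(\|\delta X\|+2^{-m})$.
The differences satisfy
\begin{equation}\label{difference}
\left\{
\begin{aligned}
&\tilde h\,\p^2\delta W^+=\tilde B\,\delta V^++\mathcal E,\qquad
 \mathcal E=\delta S+\delta B\,V^+-\delta h\,\p^2W^+,\\
&\tilde D\,\delta v^+=\delta U-\delta w^i\p_iv^+,\\
&\tilde D\,\delta\rho^+=(\tilde\Xi_0+\tilde\rho\,\tilde\Xi_1)\p\delta Z+\delta(\Xi_0+\rho\,\Xi_1)\p Z-\delta w^i\p_i\rho^+.
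\end{aligned}
\right.
\end{equation}
We differentiate the first two equations once.
Then $\p_\beta\delta W^+$ solves \eqref{lin} with $V$ replaced by $\delta V^+$ and with
$F=(\p_\beta\tilde B)\delta V^+-(\p_\beta\tilde h)\p^2\delta W^++\p_\beta\mathcal E$.
The factors $\p\tilde h$, $\p\tilde B$, $\p\tilde w$, $\tilde\rho$, $\p Z$, and $X^+$ are bounded.
Every derivative of $X^+$ that occurs is multiplied by some $\delta a$, and $\|\delta a\,\p X^+\|\leq|\delta a|_6|\p X^+|_3$.
Therefore,
\begin{equation}\label{diffsource}
\|F\|+\|\tilde D\,\delta V^+\|\leq C_2(\|\delta X\|+\|\delta X^+\|+2^{-m}).
\end{equation}
Our choice of the data and the equations at $t=0$ give $\|\delta X^+(0)\|\leq C_12^{-m}$.
By Lemma \ref{L2} and Gronwall's inequality, $d_m=\sup_t\|X^{m+1}-X^m\|$ thus satisfies $d_{m+1}\leq C_2(2^{-m}+Td_m)$.
After decreasing $T$ we obtain $\sum_md_m<\infty$.
By interpolation $X^m$ converges in $C([0,T];H^r)$ for all $r<\sigma$, and in particular uniformly.
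The limit solves \eqref{abstract} and satisfies \eqref{bounds}.

All the constants are uniform on a neighborhood of the data.
The same computation for the $m$th iterates of two sets of data shows that $X\in C([0,T];L^2)$ is a Lipschitz
function of the data. Continuity in $C([0,T];H^r)$ follows by interpolation.

Finally, let the coefficients and the data be smooth, and let $l\geq3$.
We apply spatial derivatives of order at most $l$ to \eqref{differentiated} and to the transport equation for $V^{m+1}$.
Since all $X^m$ are uniformly bounded in $L^\infty$, Moser's inequalities and Lemma \ref{L2} give
\[
\|X^{m+1}(t)\|_l\leq C(l)\biggl(1+\int_0^t\bigl(\|X^m\|_l+\|X^{m+1}\|_l\bigr)\rd t'\biggr).
\]
Hence $X^m$ is bounded in $H^l$ on $[0,T]$ for every $l$, and the solution is smooth.
\end{pf}

We need uniqueness in a larger class, because a change to wave coordinates costs regularity.

\begin{lemma}\label{uniqueness}
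Let $(\tilde W,\tilde v,\tilde\rho)$ solve \eqref{abstract} for $t\geq0$ near $(0,x_0)$, with the same initial data
as the solution in Lemma {\rm\ref{existence}}.
Suppose that $\tilde W\in C^1\cap H^2$, $\tilde v\in C^1$, and $\tilde\rho\in C^0$ as functions of $(t,x)$, and that
$h_I(\tilde Z)$, $B_I(\tilde Z)$, and $w(\tilde Z)$ are Lipschitz continuous.
Then the two solutions coincide near $(0,x_0)$ for $t\geq0$.
\end{lemma}

\begin{pf}
We repeat the estimate of differences with $X^+=X$, $\tilde X^+=\tilde X$, and without mollification.
The inequalities \eqref{deltaa} hold almost everywhere without the term $2^{-m}$.
Where $p(\tilde Z)\ne0$, this follows from the chain rule and \eqref{pointwise}.
Where $p(\tilde Z)=0$, we have $|p(Z)|\leq C|\delta Z|$, and it follows from $|\p(a(\tilde Z))|\leq C|\p\tilde Z|$.

The functions $\delta Z$, $\delta\rho$, and $\mathcal E$ are continuous and vanish at $t=0$, and $\delta Z,\mathcal E\in H^1$.
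We extend all the differences by zero, and the coefficients evenly, to $t<0$.
Then \eqref{difference} holds across $t=0$, and its first two equations can be differentiated in the sense of distributions.
The proof of \eqref{diffsource} used only \eqref{bounds} for $X$, the Lipschitz continuity of $\tilde h,\tilde B,\tilde w$,
and the boundedness of $\tilde\rho$.
It therefore applies on the balls $O_t$ for small $R$ and $t\leq R/(2L)$.
The second part of Lemma \ref{L2} now gives
\[
\|\delta X(t)\|_{L^2(O_t)}\leq C\int_0^t\|\delta X(t')\|_{L^2(O_{t'})}\,\rd t'
\]
for almost every such $t$, and hence $\delta X=0$.
\end{pf}

The form of \eqref{abstract} is invariant under time reversal, so both lemmas hold also for $t\leq0$.
The two halves of $X$ match at $t=0$, where $X$ is determined by the data.
Near $(0,x_0)$ we have $\chi(Z)=1$, and thus we have solved \eqref{reduced}--\eqref{reddata} near every point of $\Sigma$.
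This problem is invariant under changes of coordinates on $\Sigma$, so by Lemma \ref{uniqueness} the local solutions
agree near $\Sigma$ on their overlaps. They therefore define a solution on a neighborhood of $\Sigma$ in $\R\times\Sigma$.

%------------------------------------------------------------------------------
\section{Proof of the main theorem}\label{sec:proof}
We first verify that the solution of \eqref{reduced}--\eqref{reddata} satisfies \eqref{AeST} near $\Sigma$.
Consider the closed $2$-form $\Omega=\rd(e^{c\phi}A)-\rd\alpha$, which belongs to $C^0\cap H^1_{\rm loc}$ by \eqref{bounds}.
The fourth equation in \eqref{reduced} is equivalent to $A^\mu\Omega_{\mu\nu}=0$.
The pull-back of $\Omega$ to $\Sigma$ vanishes by the choice of $\alpha_{(0)}$, and $A$ is transversal to $\Sigma$,
so that $\Omega=0$ at $t=0$.
By Cartan's formula the Lie derivative of $\Omega$ along $A$ vanishes.
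This is a linear homogeneous transport equation along a $C^1$ vector field, and hence $\Omega=0$.
Thus $G$ is given by \eqref{defs}.

Next we take the divergence of the second equation in \eqref{reduced} and use the fifth one. We obtain
\[
\nabla^\nu(e^{-2c\phi}\nabla_\nu\ell)=0.
\]
The function $\ell$ is of class $C^1$ and vanishes at $t=0$.
The normal component of the second equation and \eqref{gauss} give $\p_t\ell=0$ at $t=0$.
Therefore $\ell=0$ by the local energy estimate, and the last two equations in \eqref{AeST} hold.

Lemma \ref{divT} now gives $\nabla^\mu\cT_{\mu\nu}=0$. The first equation in \eqref{reduced} can be written as
\[
{\rm Ric}_{\mu\nu}-\tfrac12R_g\,g_{\mu\nu}+\Lambda g_{\mu\nu}-\cT_{\mu\nu}
=\tfrac12(\nabla_\mu\cH_\nu+\nabla_\nu\cH_\mu-g_{\mu\nu}\nabla^\beta\cH_\beta).
\]
By \eqref{constraints} the contraction of the left-hand side with $n^\mu$ vanishes on $\Sigma$.
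Since $\cH=0$ there, it follows that $\p_t\cH=0$ on $\Sigma$.
The contracted Bianchi identity is valid for $g\in C^2\cap H^3_{\rm loc}$, and it gives
$\nabla^\mu\nabla_\mu\cH_\nu+{\rm Ric}_{\nu\mu}\cH^\mu=0$.
Hence $\cH=0$, and we have obtained a development.
Its regularity is given by Lemma \ref{existence}. This proves (i).

We turn to (ii). Let $(g,A,\phi,\rho)$ be any regular development. We may assume that its exponent satisfies $r\leq s-1$.
Fix coordinates $x^i$ on $\Sigma$ near a point $x_0$, and solve
\[
\nabla^\beta\nabla_\beta y^\mu=0,\qquad y^0=0,\quad ny^0=1,\quad y^i=x^i,\quad ny^i=0\quad\mbox{on}\quad\Sigma.
\]
The coefficients of this linear equation are locally in $C_tH^{r+1}_x$, so that the derivatives of $y$ of order at
most two are locally in $C_tH^r_x$. Using the equation once more we see that $y$ is a local diffeomorphism of class $C^2\cap H^3$.

We also solve the linear wave equation
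\[
\nabla^\mu(\rd\alpha)_{\mu\nu}+\nabla_\nu\nabla^\mu\alpha_\mu=\nabla^\mu(e^{c\phi}G_{\mu\nu})
\]
for a $1$-form $\alpha$. We require that its pull-back to $\Sigma$ be $\alpha_{(0)}$ and that $\alpha(n)=0$.
Its normal derivative is determined by requiring $\rd\alpha=e^{c\phi}G$ and $\nabla^\mu\alpha_\mu=0$ on $\Sigma$.
The source and the lower order coefficients are locally in $C_tH^r_x$.
Hence so is $\p\alpha$, and $\alpha\in C^1\cap H^2$.
The divergence of the equation shows that $\nabla^\mu\alpha_\mu$ solves the homogeneous wave equation, and its normal
component shows that the Cauchy data of $\nabla^\mu\alpha_\mu$ vanish. Thus $\nabla^\mu\alpha_\mu=0$.
Then $\rd\alpha-e^{c\phi}G$ solves the source-free Maxwell equations with zero data, so it vanishes as well.

In the coordinates $y$ we have
\[
g,\alpha\in C^1\cap H^2,\qquad\phi\in C^2,\qquad v\in C^1,\qquad\rho\in C^0.
\]
Let $\hat\gamma$ be the Euclidean metric of the coordinates $x^i$, while $\alpha_{(0)}$ is kept fixed.
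Then $\cH=0$ and $\ell=0$, so that these fields solve \eqref{reduced}--\eqref{reddata}.
By \eqref{dependence} they satisfy the hypotheses of Lemma \ref{uniqueness}.
Consequently, two regular developments coincide near $x_0$ when each is written in its own coordinates $y$.
This gives a local $C^2$ diffeomorphism which maps one development to the other, fixes the points of $\Sigma$,
and maps the unit normal to the unit normal.
Such a map preserves normal geodesics, so it is the composition of one normal exponential map with the inverse of the other.
It is therefore independent of our choices, and the local maps define a diffeomorphism between
neighborhoods of $\Sigma$. This proves (ii).

For (iii), we note that on a compact $\Sigma$ the data \eqref{reddata} depend continuously on the data \eqref{dataclass}.
So does the initial value of $\rho$ in $H^{s-1}$, because $\kappa P$ is bounded in $H^2$ and continuous in $L^2$.
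We cover $\Sigma$ by finitely many of the neighborhoods used in Section \ref{sec:reduced}.
By Lemma \ref{existence}, the existence times and the bounds are uniform for nearby data.
The same is then true of the regions where $\chi(Z)=1$, and of the cones used in the gluing and in the
propagation of $\Omega$, $\ell$, and $\cH$.
The developments thus exist on a common set $[-T,T]\times\Sigma$, and their continuous dependence follows
from Lemma \ref{existence}.

Finally, in the situation of (iv) the localized coefficients are smooth and $p$ is a nonzero constant, so that
\eqref{quant} holds without \eqref{nondeg}. Smoothness follows from the last assertion of Lemma \ref{existence}.
This completes the proof of Theorem \ref{main}.

%------------------------------------------------------------------------------
\end{document}
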